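\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\emptyset}{\varnothing}

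\begin{document}

\title[The orbits forced by a connection matrix]
{The orbits forced by a connection matrix in combinatorial and classical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B30; Secondary: 37B35, 37C29, 06A11, 57Q70.}
\keywords{Connection matrix, Morse decomposition, connecting orbit, semiconjugacy,
combinatorial vector field, order complex.}

\begin{abstract}
We determine which connecting orbits are forced by a connection matrix. The cohomology
of the open intervals of the underlying poset acts on the Conley indices through polynomials
in the entries of the matrix, and this action singles out a subcomplex $K$ of the order complex.
Every Morse decomposition of a semiflow on a compact metric space gives a time-preserving
semiconjugacy into a model flow on the order complex, and we prove that its image contains $K$.
Over the rationals, and up to a shift of degrees, no other simplex is forced: each one is
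missed by a combinatorial vector field, and by a cubic differential equation, with the same
connection matrix. In particular, we obtain a necessary and sufficient condition for the matrix
to force an orbit between two Morse sets, whether or not they are adjacent.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A combinatorial vector field in the sense of Forman \cite{Fo98} replaces a differential
equation by a matching of cells. The basic objects of Conley theory \cite{Co78} can then be found
by graph algorithms and linear algebra. Batko, Kaczynski, Mrozek and Wanner \cite{BKMW},
continuing \cite{KMW16}, tied these objects to classical dynamics by showing that a combinatorial
vector field has the same Conley-Morse graphs as a multivalued map on the underlying polytope.
Since then the multivalued map has been replaced by a semiflow \cite{MW21}, combinatorial models
have been attached to flows on general cellular decompositions \cite{TW26}, and periodic orbits
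have been detected inside Morse sets \cite{MSTW22,MSW26}.

The global outcome of such a computation is a partially ordered family of Morse sets together
with a connection matrix \cite{Fr89,RS92,HMS21,MW25}. One would like to know what this
outcome says about orbits. The question has been studied in two forms.

The first asks which Morse sets are joined by an orbit. By Franzosa's theory \cite{Fr89},
a nonzero entry gives such an orbit if the two sets are adjacent in the order. Otherwise it gives
only a chain of orbits through other Morse sets. A recent treatment by spectral systems can be found
in \cite{CV26}. Connections are not transitive in the absence of transversality, so a chain
cannot in general be replaced by a single orbit.

The second form asks for a semiconjugacy onto a model flow, which provides a lower bound for the
whole dynamics. This approach was developed by Mischaikow \cite{Mi95} for bistable equations
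and by McCord and Mischaikow \cite{MM96} for delay equations. McCord \cite{Mc00} obtained
a simplicial model for a class of attractors. He assumes, among other things, that every Morse
set has the index of a hyperbolic equilibrium and that the connection matrix is unique. His theorem is
the tool used for this purpose in current combinatorial work \cite{GGK24}.

Here we answer both forms of the question with one criterion. To a connection matrix $\Delta$
we attach a simplicial complex $K(\Delta)$, computable by linear algebra. Its edges are
connecting orbits, and its higher simplices are families of connecting orbits, in every system
with this matrix. No assumption is made on the Morse sets or their indices, and no smoothness or
transversality is needed. This holds over every field. Conversely, over $\QQ$ and after a shift of
degrees, any simplex outside $K(\Delta)$ is absent from some system with the same matrix.
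This system can be chosen combinatorial, so the combinatorial and the classical theory force exactly the same
connections. We make no claim about the converse in positive characteristic or without the shift.

Several ingredients are classical. The lattices of attracting blocks that we use go back
to \cite{Fr89,RS92,KMV14}. Maps from a flow to the order complex appear in \cite{RS92,Mc00},
flows on simplices in \cite{Mc00,Ni10}, and passage times as coordinates in \cite{MM96}.
The description of a simplex by step functions is as in \cite{Dr04}. The cohomology of open intervals
is the Ext algebra of an incidence algebra \cite{Ci89}, and it enters the cohomology of stratified
spaces in \cite{Pe17}. Section~\ref{sec:proof-real} uses the bar construction of \cite{BK72}.
What we believe to be new is that the action of this algebra on Conley indices detects orbits,
and that it detects all the forced ones.

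Section~\ref{sec:main} states the main result and gives examples.
Section~\ref{sec:conley} collects the Conley theory we need, and Section~\ref{sec:comb}
passes from combinatorial vector fields to semiflows. In Section~\ref{sec:corr} the main result
is reduced to four theorems, which are proved in the last three sections.

\section{Main result}
\label{sec:main}

We fix a field $\FF$ and a finite poset $P$. By $P_*$ we mean $P$ with a new least
element $*$. Two elements $q<p$ are \emph{adjacent} if the open interval $(q,p)$ is empty.

Let $\phi$ be a continuous semiflow on a compact metric space $X$. A \emph{tiling} for $\phi$
is a map $\lambda:X\to P_*$ such that for every down-set $I\subset P_*$ the set
$N_I:=\lambda^{-1}(I)$ is closed and
\begin{equation}\label{eq:block}
  \phi_t(N_I)\subset\Int N_I\qquad\text{for all } t>0 .
\end{equation}
The sets $X_p:=\lambda^{-1}(p)$ are the \emph{tiles}, and their invariant parts $M_p:=\Inv X_p$
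are the \emph{Morse sets}. The tile $X_*$ serves as an exit set and may be empty. Every Morse
decomposition arises in this way (Section~\ref{sec:morse}). A \emph{connecting orbit} from $M_p$
to $M_q$ is a full solution whose $\alpha$-limit set lies in $M_p$ and whose $\omega$-limit set lies in $M_q$.

We work with cohomology. Thus a \emph{connection matrix} consists of graded vector spaces $C_p$,
$p\in P$, and maps $\Delta_{pq}:C_q\to C_p$ of degree one for $q<p$, such that $\Delta^2=0$.
It belongs to the tiling if it is equivalent to the filtered cochain complex of $X\setminus X_*$
(Section~\ref{sec:pre}). In that case $C_p$ is the Conley index of $M_p$.
This is the chain-level notion of \cite{RS92,HMS21,MW25}, which the existing algorithms compute.

A \emph{combinatorial vector field} $\cV$ partitions a finite simplicial complex $\cX$ into critical
cells and vectors. A vector consists of a simplex, its head, and a facet of it, its tail.
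As in \cite{BKMW}, a \emph{solution} may step from a critical cell to any of its faces, from a tail
to its head, and from a head to any proper face except its tail. A \emph{grading} of $\cV$
is a map $\mu:\cX\to P_*$ which preserves the face order and is constant on vectors.
It is the combinatorial counterpart of a tiling. Its connection matrices are those of the simplicial
cochain complex of $\mu^{-1}(P)$.

Next we describe the model flow. Fix a probability measure $\mathfrak m$ on $\RR$ with a positive
continuous density. A nonincreasing right-continuous function $w:\RR\to P$ is determined by the
numbers $\mathfrak m(w^{-1}(p))$. These are the barycentric coordinates of a point of the order complex $|P|$,
and every point of $|P|$ arises exactly once. The translations $w\mapsto w(\cdot+t)$ define a flow
$\psi$ on $|P|$. Its equilibria are the vertices, and the orbits in an open simplex run from its greatest
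vertex to its least one. Let $\hat S$ be the space of full solutions of $\phi$ which avoid $X_*$,
with the translation flow. If $\phi$ is a flow, $\hat S$ is just the invariant set
$\Inv(X\setminus X_*)$. The \emph{itinerary map} is
\[
  f:\hat S\to|P|,\qquad f(\gamma):=\lambda\circ\gamma .
\]
It is continuous and commutes with the flows (Theorem~\ref{thm:semi}).

It remains to describe the algebra. For $q<p$ let $\Lambda(q,p)$ be the vector space with a basis of monomials
\[
  e_\rho=e_{r_mr_{m-1}}\cdots e_{r_2r_1}e_{r_1r_0},\qquad
  \rho=(q=r_0<r_1<\dots<r_m=p),
\]
where $e_\rho$ has degree $m$. Monomials are multiplied by concatenation. The rule
$\delta e_{pq}=-\sum_{q<r<p}e_{pr}e_{rq}$ and the graded Leibniz rule define a differential,
\begin{equation}\label{eq:delta}
  \delta e_\rho=\sum_{i=1}^m(-1)^{m-i+1}\sum_{r_{i-1}<r<r_i}e_{\rho\cup\{r\}} .
\end{equation}
Up to signs this is the augmented cochain complex of the open interval, so that
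\[
  H^m(\Lambda(q,p))\cong\tilde H^{m-2}((q,p);\FF).
\]
We call $\xi\in\Lambda(q,p)$ \emph{closed} if $\delta\xi=0$. Substituting the entries of $\Delta$
for the symbols $e$ gives a linear map $\xi(\Delta):C_q\to C_p$.

\begin{defn}\label{def:K}
The \emph{forced complex} $K(\Delta)$ consists of the chains $p_0<\dots<p_k$ in $P$ for which
there are closed elements $\xi_i\in\Lambda(p_{i-1},p_i)$ with
\[
  \xi_k(\Delta)\cdots\xi_2(\Delta)\,\xi_1(\Delta)\neq0 .
\]
For $k=0$ the condition reads $C_{p_0}\ne0$.
\end{defn}

If $q<p$ are adjacent, then $\Lambda(q,p)$ is spanned by $e_{pq}$, and the edge $\{q,p\}$ lies in
$K(\Delta)$ exactly when $\Delta_{pq}\ne0$. This is Franzosa's criterion. If they are not adjacent,
then $e_{pq}$ is not closed, and the entry $\Delta_{pq}$ plays no role at all. For instance,
consider a flow on a line in which a source $p$ and a sink $q$ are separated by a semistable
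equilibrium $r$. Here $\Delta_{pq}\neq0$, but no orbit runs from $p$ to $q$.

For an example of the opposite kind, let $P$ be generated by
\[
  q<a<b<p\qquad\text{and}\qquad q<a'<b'<p .
\]
Let $C_q,C_b,C_{b'},C_p$ be one-dimensional, in degrees $0,1,1,2$, and let $C_a=C_{a'}=0$. Put
$\Delta_{bq}=\Delta_{b'q}=\Delta_{pb}=1$ and $\Delta_{pb'}=-1$. Then $\Delta_{pq}=0$, and
the product of the entries along either maximal chain vanishes. However, the interval $(q,p)$ has two
components, and
\[
  \xi=e_{pb}e_{bq}+e_{pa}e_{aq}
\]
is closed with $\xi(\Delta)=1$. The edges of $K(\Delta)$ are $\{b,p\}$, $\{b',p\}$ and $\{q,p\}$.
By the following theorem, an orbit from $M_p$ to $M_q$ must exist, although
one from $M_b$ to $M_q$ need not.

\begin{thm}\label{thm:main}
Let $\Delta$ be a finite-dimensional connection matrix and let $\kappa=(p_0<\dots<p_k)$ be a chain in $P$.
Consider the following statements, in which connection matrices are compared up to a shift of degrees.
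\begin{itemize}
\item[(i)] The chain $\kappa$ belongs to $K(\Delta)$.
\item[(ii)] For every tiled semiflow with connection matrix $\Delta$, the image of the itinerary map
contains the closed simplex $|\kappa|$.
\item[(iii)] Every graded combinatorial vector field with connection matrix $\Delta$ has a solution
which visits $\mu^{-1}(p_k),\dots,\mu^{-1}(p_0)$ in this order.
\end{itemize}
Over every field, {\rm(i)} implies {\rm(ii)} and {\rm(ii)} implies {\rm(iii)}.
Over $\QQ$, the three statements are equivalent.
\end{thm}

For $k\ge1$, statement (ii) says that for arbitrary $t_1,\dots,t_{k-1}>0$ there is a connecting orbit
from $M_{p_k}$ to $M_{p_0}$ which spends exactly the time $t_i$ in $X_{p_i}$ and visits no tile outside
$\kappa$. The two forms of the question from the introduction are settled by the following corollaries.

\begin{cor}\label{cor:orbit}
Let $q<p$. If $\xi(\Delta)\ne0$ for some closed $\xi\in\Lambda(q,p)$, then every tiled semiflow with
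connection matrix $\Delta$ has a connecting orbit from $M_p$ to $M_q$. If $\FF=\QQ$, $\Delta$ is
finite-dimensional and there is no such $\xi$, then some flow with connection matrix $\Delta$, up to a
shift, has no such orbit. If $q$ and $p$ are not adjacent, this flow can be chosen so that its
Morse sets are nonempty and its connecting orbits generate exactly the order of $P$.
\end{cor}

\begin{cor}\label{cor:onto}
Suppose that $\Delta_{p_kp_{k-1}}\cdots\Delta_{p_1p_0}\ne0$ for every maximal chain $p_0<\dots<p_k$
of $P$. Then for every tiled semiflow with connection matrix $\Delta$ the itinerary map is a
semiconjugacy of $\hat S$ onto $(|P|,\psi)$. For finite-dimensional $\Delta$ over $\QQ$, with
matrices compared up to a shift, this condition is also necessary.
\end{cor}

\section{Conley theory for tiled semiflows}
\label{sec:conley}

\subsection{Preliminaries}
\label{sec:pre}
We write $\up p$ and $\dn p$ for the sets of elements of $P_*$ which are $\ge p$ and $\le p$.
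A \emph{$P$-graded complex} is a cochain complex $(C,d)$ with a decomposition $C=\bigoplus_{p\in P}C_p$
into graded subspaces, such that $C(U):=\bigoplus_{p\in U}C_p$ is a subcomplex for every
up-set $U\subset P$. Vectors of $C_p$ have \emph{label} $p$. The components of $d$ are
$d_{pq}:C_q\to C_p$ for $q\le p$, and we put $H_p(C):=H^*(C_p,d_{pp})$. A connection matrix is a $P$-graded
complex with all $d_{pp}=0$.

A chain map $g:C\to C'$ is \emph{filtered} if $g(C(U))\subset C'(U)$ for all up-sets $U$.
It then induces maps $g_*:H_p(C)\to H_p(C')$. If all of these are isomorphisms, $g$ is a
\emph{filtered quasi-isomorphism}. Two $P$-graded complexes are \emph{equivalent} if they are joined by a
zigzag of such maps. A filtered chain homotopy equivalence, as used in \cite{RS92,HMS21,MW25}, is a
special case.

We use Alexander-Spanier cohomology with coefficients in $\FF$; see \cite[Chapters I and II]{Br97}.
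For a locally closed subset $Y$ of a compact metric space $X$, let $\cA(Y)$ be the complex of compactly
supported sections over $Y$ of the Alexander-Spanier sheaf of $X$. Its cohomology is $H_c^*(Y)$, which equals
$H^*(N,N')$ whenever $Y=N\setminus N'$ for a compact pair $(N,N')$. The sheaf is soft, so for $O$
open in $Y$ we have an exact sequence
\begin{equation}\label{eq:ses}
  0\to\cA(O)\to\cA(Y)\to\cA(Y\setminus O)\to0 .
\end{equation}
A continuous map $h$ of compact metric spaces induces chain maps $\cA(Y)\to\cA(h^{-1}(Y))$.

Call $\lambda:X\to P_*$ a \emph{labelling} if the preimages of down-sets are closed, and let
$\Omega\subset X$ be open. For $p\in P$ choose a graded subspace $C_p$ of $\cA(\Omega\cap\lambda^{-1}(\up p))$
which restriction maps isomorphically onto $\cA(\Omega\cap X_p)$. Removing minimal elements one at
a time and using \eqref{eq:ses}, we get
\[
  \cA(\Omega\cap\lambda^{-1}(U))=\bigoplus_{p\in U}C_p
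\]
for every up-set $U\subset P$. Hence $\cA(\Omega\setminus X_*)$ is a $P$-graded complex. We denote it by
$C(\lambda|\Omega)$, and by $C(\lambda)$ if $\Omega=X$. We have
\[
  H_p(C(\lambda|\Omega))=H_c^*(\Omega\cap X_p),
\]
and extension by zero is a filtered map $C(\lambda|\Omega)\to C(\lambda)$. Different choices of the
$C_p$ are related by the identity map, which is filtered. A \emph{connection matrix of a tiling}
$\lambda$ is a connection matrix equivalent to $C(\lambda)$.

\subsection{Tilings}
Let $\lambda$ be a tiling. For $p\in P$ define the exit time
\[
  \theta_p(x):=\inf\{t\ge0\mid\lambda(\phi_t(x))\notin\up p\}\in[0,\infty].
\]
A point of $N_{\dn p}$ lies in $X_p$ if and only if $\theta_p(x)>0$.

\begin{lem}\label{lem:tiling}
The following hold.
\begin{itemize}
\item[(i)] Along every solution, $\lambda$ is nonincreasing and right-continuous. If $x$ and $\phi_t(x)$ lie in
$X_p$ and $t>0$, then $\phi_t(x)\in\Int X_p$.
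\item[(ii)] The functions $\theta_p$ are continuous.
\item[(iii)] We have $M_p=\Inv(\cl X_p)\subset\Int X_p$. A solution which lies in $X_p$ for all large
positive, respectively negative, times has its $\omega$-limit set, respectively $\alpha$-limit set, in $M_p$.
\end{itemize}
\end{lem}
\begin{proof}
The tile $X_p$ is the intersection of the attracting block $N_{\dn p}$ with the open set
$\lambda^{-1}(\up p)$. This gives (i). Put $N:=X\setminus\lambda^{-1}(\up p)$. By \eqref{eq:block} we have
$\{\theta_p\le t\}=\phi_t^{-1}(N)$ for $t\ge0$ and $\{\theta_p<t\}=\phi_t^{-1}(\Int N)$ for $t>0$,
which gives (ii). The set $\cl X_p$ lies in $N_{\dn p}$ and misses $\Int N$. By \eqref{eq:block},
a full solution in $\cl X_p$ therefore misses $N$, so it lies in $X_p$. Now (iii) follows from (i) and the invariance
of limit sets.
\end{proof}

\subsection{Morse decompositions}
\label{sec:morse}
A \emph{Morse decomposition} of $X$ is a family $(M_p)_{p\in P_*}$ of disjoint, possibly empty, isolated
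invariant sets with the following property. Every full solution has its $\alpha$-limit set in some $M_p$
and its $\omega$-limit set in some $M_q$ with $q\le p$, and it lies in $M_p$ if $q=p$.
This includes Morse decompositions of an isolated invariant set of a flow on a locally compact metric space.
One takes $X=N/L$ for an index pair $(N,L)$, with the induced semiflow \cite{Sa85}, and lets $M_*$ be the base point.

By Lemma~\ref{lem:tiling}, a tiling defines a Morse decomposition. The next proposition gives the converse.
It is a form of the known lifting of attractor lattices \cite{RS92,KMV14}, and we include a proof because
we need \eqref{eq:block}.

\begin{prop}\label{prop:exist}
Every Morse decomposition comes from a tiling. The complexes $C(\lambda)$ of any two such tilings are equivalent.
\end{prop}
\begin{proof}
For $p\in P$ let $A_p$ be the union of the full solutions with $\alpha$-limit set in some $M_r$, $r\notin\up p$.
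Let $R_p$ be the set of points with $\omega$-limit set in some $M_r$, $r\in\up p$. Then $A_p$ is an attractor
and $R_p$ is its dual repeller \cite{Co78,Ry87}. Choose a continuous $g:X\to[0,1]$ with $g^{-1}(1)=R_p$ and
$g=0$ on $A_p$. Conley's Lyapunov function
\[
  \ell_p(x):=\int_0^\infty e^{-t}\sup_{s\ge t}g(\phi_s(x))\,dt
\]
is continuous, vanishes on $A_p$, and equals $1$ exactly on $R_p$. It is nonincreasing along solutions, and strictly
decreasing while $0<\ell_p<1$.

We choose $c_p\in(0,1)$ and put $B_p:=\{\ell_p>c_p\}$, working downwards along a linear extension of $P$.
Let $(Y_p,O_p)$ stand for $(\{\ell_p\ge c_p\},B_p)$ once $c_p$ is chosen, and for $(R_p,R_p)$ before that.
We maintain the condition
\[
  Y_p\cap Y_q\subset\bigcup_{r>p,\;r>q}O_r\qquad\text{for all incomparable }p,q .
\]
It holds at the start. When $c_p$ is to be chosen, the right-hand side is open and contains $R_p\cap Y_q$.
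By compactness, the condition persists if $c_p$ is close enough to $1$.

At the end, the set $\{p\mid x\in B_p\}$ is either empty or has a greatest element. Let $\lambda(x)$ be $*$ in the
first case and this element in the second. For a nonempty down-set $I$ we have
$N_I=\bigcap_{p\notin I}\{\ell_p\le c_p\}$, so $\lambda$ is a tiling. On $M_p$ we have $\ell_r=1$ for $r\le p$ and
$\ell_r=0$ otherwise. Hence $M_p\subset\Int X_p$. A full solution in $X_p$ thus has both limit sets in $M_p$, and so
$\Inv X_p=M_p$.

For the second claim, let $\hat X$ be the compact space of all full solutions. Label a solution by the Morse
set containing its $\alpha$-limit set. This map $\hat\lambda$ does not depend on the tiling. For a down-set $I$,
the set $\hat\lambda^{-1}(I)$ consists of the full solutions in $N_I$. It is therefore closed, and it is the inverse limit of
$N_I$ under $\phi_1$. Since $\phi_1$ is homotopic to the identity of $N_I$, continuity of cohomology shows that
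evaluation at time zero induces an isomorphism $H^*(N_I)\to H^*(\hat\lambda^{-1}(I))$. By the five lemma, it induces a filtered
quasi-isomorphism $C(\lambda)\to C(\hat\lambda)$.
\end{proof}

\section{From combinatorial to classical dynamics}
\label{sec:comb}

Let $\cX$ be a finite simplicial complex with vertex set $\cX_0$, and let $\mu:\cX\to P_*$ preserve the face order.
We write $C(\mu)$ for the complex of simplicial cochains which vanish on $\mu^{-1}(*)$, graded by $\mu$.
A \emph{flag} is a chain of simplices under inclusion. We realize $\cX$ in $\RR^{\cX_0}$ by barycentric coordinates $x_v$.

\subsection{Cellular decomposition}
Fix $0<\epsilon<1/\#\cX_0$. As in \cite{KMW16,BKMW}, let
\[
  \sigma^\epsilon_{min}(x):=\{v\in\cX_0\mid x_v>\epsilon\}\in\cX ,
\]
and put $\lambda_\mu(x):=\mu(\sigma^\epsilon_{min}(x))$ for $x\in|\cX|$. The corresponding set $N_I$ is the union of the
closed $\epsilon$-cells of the simplices of the subcomplex $\cX_I:=\mu^{-1}(I)$. We call a semiflow on $|\cX|$
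\emph{compatible} with $\mu$ if $\lambda_\mu$ is a tiling for it. This is a transversality condition on the
cell boundaries of the kind imposed in \cite{MW21}.

\begin{prop}\label{prop:cells}
The complexes $C(\lambda_\mu)$ and $C(\mu)$ are equivalent.
\end{prop}
\begin{proof}
Label each point of $|\cX|$ by the value of $\mu$ on its supporting simplex, and call this labelling $\lambda^0$.
Let $v(x)$ be the first vertex, in a fixed order, at which $x$ has a maximal coordinate. The standard comparison of
simplicial and Alexander-Spanier cohomology sends a simplicial cochain $c$ to
$(x_0,\dots,x_n)\mapsto c(v(x_0),\dots,v(x_n))$. The image of the cochain dual to a simplex has compact support in
the open star of that simplex. Thus we have a filtered quasi-isomorphism $C(\mu)\to C(\lambda^0)$.

Following \cite{BKMW}, let $h(x)\in|\cX|$ have coordinates proportional to $\max(x_v-\epsilon,0)$.
Then $\lambda_\mu=\lambda^0\circ h$. The linear homotopy from the identity to $h$ never lifts a coordinate $\le\epsilon$
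above $\epsilon$. Hence it preserves both $N_I$ and its subset $|\cX_I|$, and $h:N_I\to|\cX_I|$ is a homotopy
equivalence for every down-set $I$. So $h$ induces a filtered quasi-isomorphism $C(\lambda^0)\to C(\lambda_\mu)$.
\end{proof}

\subsection{The cubic flow}
The replicator equation
\begin{equation}\label{eq:cubic}
  \dot x_v=x_v\Bigl(x_v-\sum_{w\in\cX_0}x_w^2\Bigr),\qquad v\in\cX_0,
\end{equation}
leaves every open simplex invariant, so it defines a flow on $|\cX|$. The barycenters $b_\sigma$ are equilibria.

\begin{prop}\label{prop:cubic}
The flow \eqref{eq:cubic} is compatible with $\mu$, and along each orbit the simplices $\sigma^\epsilon_{min}$
form a descending flag. Moreover, $b_\sigma\in M_{\mu(\sigma)}$, and for $\sigma'\subsetneq\sigma$ there is an orbit from
$b_\sigma$ to $b_{\sigma'}$.
\end{prop}
\begin{proof}
We have $\sum_w x_w^2\ge1/\#\cX_0>\epsilon$. Hence a coordinate which is $\le\epsilon$ at some time is $<\epsilon$ at all later times.
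So for $t>0$ every point $y$ near $\phi_t(x)$ satisfies $\sigma^\epsilon_{min}(y)\subset\sigma^\epsilon_{min}(x)$.
This proves the first sentence. Clearly $\sigma^\epsilon_{min}(b_\sigma)=\sigma$.

Finally, let $x$ lie in the open simplex $\sigma$ and have maximal coordinates exactly on $\sigma'$.
For $v\in\sigma'$ and $w\in\sigma$ we have
\[
  \frac{d}{dt}\log\frac{x_v}{x_w}=x_v-x_w ,
\]
so $x_v$ stays maximal, and the right-hand side is at least $(1-x_w/x_v)/\#\cX_0$.
Thus $x_w/x_v\to1$ as $t\to-\infty$, and $x_w/x_v\to0$ as $t\to\infty$ if $w\notin\sigma'$.
\end{proof}

\begin{rem}\label{rem:euclid}
Both proofs apply unchanged if $|\cX|$ is replaced by its compact neighborhood
\[
  \Bigl\{x\;\Big|\;\sum_v x_v=1,\ x_v\ge-\epsilon\text{ for all }v,\ \{v\mid x_v>\epsilon\}\in\cX\Bigr\}
\]
in the affine hyperplane, which is forward invariant under \eqref{eq:cubic}. The examples below therefore occur among
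polynomial differential equations on trapping regions in Euclidean space.
\end{rem}

\section{The correspondence between connection matrices and orbits}
\label{sec:corr}

\subsection{The forced complex}
For a $P$-graded complex $(C,d)$ and $\xi\in\Lambda(q,p)$, substituting $d_{r'r}$ for $e_{r'r}$ gives a map
$\xi(d):C_q\to C_p$.

\begin{thm}\label{thm:action}
If $\xi$ is closed, then $\xi(d)$ induces a map $\xi_C:H_q(C)\to H_p(C)$, which vanishes if $\xi$ is exact.
We have $(\xi\eta)_C=\xi_C\eta_C$, and $g_*\xi_C=\xi_{C'}g_*$ for every filtered map $g:C\to C'$.
\end{thm}

Define $K(C)$ as in Definition~\ref{def:K}, with $(\xi_i)_C$ in place of $\xi_i(\Delta)$ and $H_{p_0}(C)$ in
place of $C_{p_0}$. By Theorem~\ref{thm:action}, equivalent complexes have the same $K(C)$. A shift of degrees does not change it
either. It is a simplicial complex: to delete an end of a chain we drop a factor, and to delete an inner element
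we multiply two factors. By Proposition~\ref{prop:exist}, it is an invariant of the Morse decomposition, and it can be read off from any
connection matrix.

\subsection{Existence of orbits}

\begin{thm}\label{thm:semi}
The flow $\psi$ is continuous. For every tiling, $\hat S$ is compact, and the itinerary map is continuous and
commutes with the flows.
\end{thm}

\begin{thm}\label{thm:force}
For every tiling $\lambda$ and every field, $|K(C(\lambda))|\subset f(\hat S)$.
\end{thm}

No finiteness assumption on the Conley indices is needed here. Together with Proposition~\ref{prop:cells}, the theorem shows that a finite
computation with a graded combinatorial vector field produces orbits in every compatible semiflow, namely all those
described by $K(C(\mu))$.

\subsection{Absence of orbits}

\begin{thm}\label{thm:real}
Let $\Delta$ be a finite-dimensional connection matrix over $\QQ$, and let $\kappa$ be a chain which is not in $K(\Delta)$.
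There are a finite simplicial complex $\cX$ and an order-preserving map $\mu:\cX\to P_*$ such that
\begin{itemize}
\item[(i)] $C(\mu)$ is equivalent to $\Delta$ up to a shift of degrees,
\item[(ii)] there is no flag in $\cX$ on which $\mu$ takes all values in $\kappa$.
\end{itemize}
If $\kappa$ is neither a single element nor an adjacent pair, we may also assume that
\begin{itemize}
\item[(iii)] $\mu$ takes every value in $P$, and for adjacent $q<p$ some simplex with label $p$ has a face with label $q$.
\end{itemize}
\end{thm}

By Proposition~\ref{prop:cubic}, no orbit of the cubic flow on such a complex meets all the tiles $X_p$, $p\in\kappa$.
These tiles are neighborhoods of the Morse sets. So the missing orbits are absent from the flow itself, and cannot be
recovered by choosing another tiling.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:action} and~\ref{thm:force} show that (i) implies (ii).

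Assume (ii), and let $\mu$ be a grading of $\cV$ with connection matrix $\Delta$. By Propositions~\ref{prop:cells}
and~\ref{prop:cubic}, statement (ii) applies to the cubic flow. It yields a flag $\sigma_k\supset\dots\supset\sigma_0$ with
$\mu(\sigma_i)=p_i$. The simplices $\sigma_i$ and $\sigma_{i-1}$ have different labels, so they do not form a vector. Hence
a solution of $\cV$ can pass from $\sigma_i$ to $\sigma_{i-1}$, either directly or through the head of the vector with tail
$\sigma_i$. This proves (iii).

Finally, suppose that $\FF=\QQ$ and (i) fails. Take $\cX$ and $\mu$ from Theorem~\ref{thm:real}, and make every cell critical.
The solutions of this combinatorial vector field run along descending flags, so (iii) fails.
\end{proof}

Corollary~\ref{cor:orbit} follows from Theorem~\ref{thm:force} and Lemma~\ref{lem:tiling}(iii) in one direction, and from
Theorem~\ref{thm:real} and Proposition~\ref{prop:cubic} in the other. Corollary~\ref{cor:onto} follows from
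Theorems~\ref{thm:force} and~\ref{thm:main}, because consecutive elements of a maximal chain are adjacent.

\section{Proof of Theorem~\ref{thm:action}}

For $q<p$ the equation $d^2=0$ reads
\[
  d_{pp}d_{pq}+d_{pq}d_{qq}=-\sum_{q<r<p}d_{pr}d_{rq}=(\delta e_{pq})(d).
\]
By the Leibniz rule it follows that, for $\xi\in\Lambda(q,p)$ of degree $m$,
\[
  d_{pp}\,\xi(d)-(-1)^m\xi(d)\,d_{qq}=(\delta\xi)(d).
\]
Hence closed elements induce maps in cohomology, and exact elements induce zero. The product formula is clear.

Let $g:C\to C'$ be filtered. Its mapping cylinder is the complex
\[
  Z^n:=C^n\oplus C^{n+1}\oplus C'^{\,n},\qquad d(a,b,c):=(da+b,\,-db,\,dc-gb),
\]
which is $P$-graded summand by summand. The inclusions $i:C\to Z$ and $i':C'\to Z$ of the outer summands are chain maps
which preserve labels. So they commute with every component of $d$, and hence with the action of $\xi$.
The quotient $Z_p/C'_p$ is the cone of the identity of $C_p$, so $i'_*$ is an isomorphism.
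For a cocycle $a\in C_p$ we have $d_{pp}(0,a,0)=(a,0,-g_{pp}a)$, so $i_*=i'_*g_*$.
Thus $g_*=(i'_*)^{-1}i_*$ commutes with the action of $\xi$. \qed

\section{Proof of Theorems~\ref{thm:semi} and~\ref{thm:force}}

\subsection{The itinerary map}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $G(t):=\mathfrak m((-\infty,t))$, a homeomorphism of $[-\infty,\infty]$ onto $[0,1]$.
On a closed simplex of $|P|$ use as coordinates the sums of the barycentric coordinates over the vertices $\ge p$.
The map $\psi_t$ acts on each of them by $y\mapsto G(G^{-1}(y)-t)$. Hence $\psi$ is continuous.

By \eqref{eq:block}, a full solution avoids $X_*$ if and only if it avoids $\Int X_*$. So $\hat S$ is closed in the
compact space of all full solutions. Let $\gamma_n\to\gamma$ in $\hat S$. If $t$ is not one of the finitely many jumps
of $\lambda\circ\gamma$, then $\gamma(t)$ is an interior point of its tile by Lemma~\ref{lem:tiling}(i). Hence
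$\lambda(\gamma_n(t))=\lambda(\gamma(t))$ for large $n$. By dominated convergence, $f(\gamma_n)\to f(\gamma)$.
It is clear that $f$ commutes with translations.
\end{proof}

\subsection{Auxiliary lemmas}
We fix a tiling $\lambda$ and write $\xi u$ for $\xi_{C(\lambda)}u$. A class $u\in H_c^*(X_p)$ \emph{comes from} an
open subset $O$ of $X_p$ if it lies in the image of $H_c^*(O)\to H_c^*(X_p)$. It is \emph{carried} by a compact
set $Z\subset X_p$ if it comes from every open neighborhood of $Z$ in $X_p$. A class carried by the empty set is zero.

The proof rests on two facts. The flow moves carriers backwards without changing the class, and the action of $\xi$
is local in $X$.

\begin{lem}\label{lem:pull}
If $u\in H_c^*(X_p)$ comes from $O$ and $t\ge0$, then $u$ comes from
$O_t:=\{x\in X_p\mid\phi_t(x)\in O\}$.
\end{lem}
\begin{proof}
The sets $N:=N_{\dn p}$ and $N':=N\setminus X_p$ are compact and forward invariant. Therefore
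$O_t=N\cap\phi_t^{-1}(O)$, and $\phi_t$ maps the pair $(N,N\setminus O_t)$ to $(N,N\setminus O)$.
If $u\in H^*(N,N')$ is the image of $v\in H^*(N,N\setminus O)$, then $\phi_t^*u$ is the image of
$\phi_t^*v\in H^*(N,N\setminus O_t)$. But $\phi_t^*u=u$, because $\phi_t$ is homotopic to the identity of $(N,N')$.
\end{proof}

\begin{lem}\label{lem:stable}
Every class in $H_c^*(X_p)$ is carried by the compact set $\{x\in X_p\mid\theta_p(x)=\infty\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pull} with $O=X_p$, every class comes from $\{x\in X_p\mid\theta_p(x)>t\}$ for each $t>0$.
The compact subsets $\{x\in N_{\dn p}\mid\theta_p(x)\ge t\}$ of $X_p$ decrease to the given set as $t\to\infty$.
So they eventually lie in any of its neighborhoods.
\end{proof}

\begin{lem}\label{lem:transport}
Let $q<p$, let $\xi\in\Lambda(q,p)$ be closed, and let $u\in H_c^*(X_q)$ be carried by $Z$. Then for every
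$0<t<\infty$ the class $\xi u$ is carried by the compact set
\[
  Z':=\{x\in X_p\mid\theta_p(x)=t\text{ and }\phi_t(x)\in Z\}.
\]
\end{lem}
\begin{proof}
The two conditions define a closed subset of $N_{\dn p}$ which lies in $X_p$, so $Z'$ is compact.
Let $\Omega_n$ be the open $1/n$-neighborhood of $Z$ in $X$. By assumption, $u$ is the image of a class in
$H_q(C(\lambda|\Omega_n))$. Apply Theorem~\ref{thm:action} to the filtered map $C(\lambda|\Omega_n)\to C(\lambda)$.
It shows that $\xi u$ comes from $\Omega_n\cap X_p$. By Lemma~\ref{lem:pull}, it also comes from
\[
  W_n:=\{x\in X_p\mid\phi_t(x)\in\Omega_n\cap X_p\}.
\]
It suffices to show that every open neighborhood $O$ of $Z'$ in $X_p$ contains some $W_n$.

Suppose not, and choose $x_n\in W_n\setminus O$. A subsequence converges to a point $x\in N_{\dn p}$ with
$\phi_t(x)\in Z$. Since $Z\subset X_q$, we have $\theta_p(x)\le t$. On the other hand $\theta_p(x_n)>t$, so
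$\theta_p(x)\ge t$ by continuity. Hence $\theta_p(x)=t>0$ and $x\in Z'\subset O$. This contradicts $x_n\in X_p\setminus O$.
\end{proof}

\subsection{Construction of the orbits}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Let $\kappa=(p_0<\dots<p_k)$ belong to $K(C(\lambda))$. Choose $u\in H_c^*(X_{p_0})$ and closed elements $\xi_i$ with
$\xi_k\cdots\xi_1u\ne0$. By Lemma~\ref{lem:stable}, $u$ is carried by
\[
  Z_0:=\{x\in X_{p_0}\mid\theta_{p_0}(x)=\infty\}.
\]
If $k=0$, then $Z_0\ne\emptyset$. Hence $M_{p_0}\neq\emptyset$, and the vertex $p_0$ lies in $f(\hat S)$.

Let $k\ge1$. For positive numbers $t_1,\dots,t_k$ define
\[
  Z_i:=\{x\in X_{p_i}\mid\theta_{p_i}(x)=t_i\text{ and }\phi_{t_i}(x)\in Z_{i-1}\}.
\]
By Lemma~\ref{lem:transport} and induction, $Z_i$ carries $\xi_i\cdots\xi_1u$. Hence $Z_k\ne\emptyset$.

Now fix $t_1,\dots,t_{k-1}$, and pick $x_n\in Z_k$ for $t_k=n$. Put $\gamma_n(t):=\phi_{n+t}(x_n)$ for $t\ge-n$.
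By a diagonal argument, a subsequence converges pointwise to a full solution $\gamma$. We have $\gamma(0)\in Z_{k-1}$.
For $t>0$ we have $\gamma(-t)\in N_{\dn p_k}$ and $\theta_{p_k}(\gamma(-t))=t$, by continuity, so $\gamma(-t)\in X_{p_k}$.
Thus $\gamma$ lies in $X_{p_k}$ at all negative times, then spends the times $t_{k-1},\dots,t_1$ in
$X_{p_{k-1}},\dots,X_{p_1}$, and then stays in $X_{p_0}$.

Up to translation, every point of the open simplex $\kappa$ is an itinerary of this form. By Theorem~\ref{thm:semi},
$f(\hat S)$ is compact and invariant, so it contains $|\kappa|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}
\label{sec:proof-real}

Throughout this section $\FF=\QQ$, the connection matrix $(C,\Delta)$ is finite-dimensional, and
$\kappa=(p_0<\dots<p_k)$ is not in $K(\Delta)$. We first modify the complex and then realize it by simplices.

A basis of a $P$-graded complex is \emph{homogeneous} if each of its vectors has a definite label and degree.
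A \emph{path} is a nonempty sequence of basis vectors in which each term after the first occurs with nonzero
coefficient in the differential of its predecessor. Labels do not decrease along a path.

\begin{prop}\label{prop:alg}
There is a finite-dimensional $P$-graded complex $C'$, equivalent to $C$, with a homogeneous basis in which no path
has all elements of $\kappa$ among its labels.
\end{prop}

For $k=0$ we have $C_{p_0}=0$ and take $C'=C$. We assume $k\ge1$ until the proposition is proved.

\subsection{The complex $B$}
Let $U:=\{r\in P\mid r>p_0\}$. For a nonempty chain $\tau=(r_0<\dots<r_m)$ put
$\Delta_\tau:=\Delta_{r_mr_{m-1}}\cdots\Delta_{r_1r_0}$, which is the identity if $m=0$. Define
\[
  B:=\bigoplus_{\tau\subset U}[\tau]\otimes C(\up\max\tau),
\]
where the sum is over nonempty chains. The symbol $[\tau]$ has degree $-m$, and $[\tau]\otimes y$ has label $r_0$. The differential is
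\begin{equation}\label{eq:dB}
  d_B([\tau]\otimes y):=\sum_{i=0}^m(-1)^i[\tau\setminus r_i]\otimes y+(-1)^m[\tau]\otimes\Delta y ,
\end{equation}
with $[\emptyset]=0$. This is a $P$-graded complex. Define $j:C(U)\to B$ by
\[
  j(y):=\sum_{\min\tau=r}[\tau]\otimes\Delta_\tau y\qquad\text{for }y\in C_r .
\]

\begin{lem}\label{lem:j}
The map $j$ is a filtered quasi-isomorphism.
\end{lem}
\begin{proof}
The map preserves labels and degrees. Apply \eqref{eq:dB} to $j(y)$. The terms with $i=0$ add up to $j(\Delta y)$.
The terms with $0<i<m$ vanish on summing over $r_i$, because $\Delta^2=0$.
The terms with $i=m\ge1$, summed over $r_m$, give $(-1)^m[\tau']\otimes\Delta\Delta_{\tau'}y$ with $\tau'=\tau\setminus r_m$.
This cancels the last term of \eqref{eq:dB} for $\tau'$. Hence $j$ is a chain map.

Filter $B_r$ by the label $s$ of the factor $y$. Up to sign, the quotient belonging to $s$ is the augmented chain
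complex of the poset $(r,s]$, tensored with $C_s$. For $s>r$ this poset has a greatest element, so the quotient is acyclic.
Therefore the projection $B_r\to[r]\otimes C_r$ is a quasi-isomorphism. It sends $j(y)$ to $[r]\otimes y$ for $y\in C_r$, which proves the lemma.
\end{proof}

\subsection{Removing the chain}
Let $\kappa':=\{p_1,\dots,p_k\}$, and let $B'\subset B$ be the subcomplex spanned by the vectors $[\tau]\otimes y$ with
$\kappa'\not\subset\tau$. The next lemma is the only place where we use $\kappa\notin K(\Delta)$.

\begin{lem}\label{lem:obstruction}
For every $x\in C_{p_0}$ the cocycle $j(\Delta x)$ is a coboundary in $B/B'$.
\end{lem}
\begin{proof}
The quotient $B/B'$ is spanned by the vectors $[\tau]\otimes y$ with $\kappa'\subset\tau$. The label $s$ of $y$ then
satisfies $s\ge p_k$. The vectors with $s>p_k$ span a subcomplex, which we filter by $s$. The quotient belonging to $s$
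involves the chains $\tau$ with $\kappa'\subset\tau\subset(p_0,s]$. It is acyclic, because adjoining $s$ to $\tau$ is,
up to sign, a contracting homotopy.

Hence $B/B'$ projects quasi-isomorphically onto $E\otimes C_{p_k}$. Here $E$ is spanned by the chains $\tau$ with
$\kappa'\subset\tau\subset(p_0,p_k]$, and its differential is the simplicial boundary modulo chains not containing $\kappa'$.
The differential on $C_{p_k}$ is zero. The image of $j(\Delta x)$ is
\[
  z=\sum_{\tau}[\tau]\otimes\Delta_{\{p_0\}\cup\tau}\,x .
\]
To see that $z$ is a boundary, it suffices to show that $(c\otimes\id)z=0$ for every homogeneous linear functional $c$ on $E$
which vanishes on boundaries.

Put $\xi:=\sum_\tau c(\tau)e_{\{p_0\}\cup\tau}$, so that $(c\otimes\id)z=\xi(\Delta)x$. By \eqref{eq:delta},
the coefficient of $e_{\{p_0\}\cup\tau}$ in $\delta\xi$ is $\pm c(\partial\tau)$. Thus $\xi$ is closed. It lies in the
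subcomplex of $\Lambda(p_0,p_k)$ spanned by the monomials whose chain contains $\kappa$. Multiplication identifies this subcomplex with
\[
  \Lambda(p_{k-1},p_k)\otimes\dots\otimes\Lambda(p_0,p_1).
\]
By the K\"unneth theorem, $\xi$ is the sum of an exact element and of products $\xi_k\cdots\xi_1$ of closed elements.
The exact element vanishes on $\Delta$ by Theorem~\ref{thm:action}. The products vanish because $\kappa\notin K(\Delta)$.
Hence $\xi(\Delta)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
We replace the subcomplex $C(U)$ by $B$. Put
\[
  C':=\bigoplus_{r\notin U}C_r\oplus B,\qquad g:=\id\oplus j:C\to C' .
\]
Let $d':=d_B$ on $B$, and $d'y:=g(\Delta y)$ for $y\in C_r$ with $r\notin U$. Then $d'g=g\Delta$.
Since $B$ and the image of $g$ span $C'$, we have $d'^2=0$. Thus $C'$ is a $P$-graded complex, and $g$ is a
filtered quasi-isomorphism by Lemma~\ref{lem:j}.

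Fix a homogeneous basis of $C$. Its vectors with labels outside $U$, together with the vectors $[\tau]\otimes y$ for basis vectors $y$,
form a homogeneous basis of $C'$. For each basis vector $x\in C_{p_0}$, Lemma~\ref{lem:obstruction} gives $b(x)\in B$,
of the same degree as $x$, with
\[
  d'(x-b(x))=j(\Delta x)-d_Bb(x)\in B' .
\]
Replace $x$ by $x-b(x)$, and give this vector the label $p_0$. All labels in $B$ exceed $p_0$, so the subcomplexes
belonging to up-sets do not change. The new $P$-graded complex is therefore equivalent to the old one.

Consider a path in the new basis which contains a vector with label $p_0$. All earlier labels are $\le p_0$.
The next vector, if there is one, has the form $[\tau]\otimes y$ with $\kappa'\not\subset\tau$. By \eqref{eq:dB},
its label and all later labels belong to $\tau$. So some element of $\kappa'$ does not occur.
\end{proof}

\subsection{Geometric realization}
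We use the rational Hurewicz theorem in the following form \cite{KK04}. If $Y$ is an $(n_0-1)$-connected CW complex
with $n_0\ge3$, then $\pi_i(Y)\otimes\QQ\to H_i(Y;\QQ)$ is an isomorphism for $2\le i\le2n_0-2$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take $C'$ and its basis $Q$ from Proposition~\ref{prop:alg}. Shift the degrees so that they all lie in
$[n_0,2n_0-1]$ for some $n_0\ge3$. Write $y\preceq x$ if there is a path from $y$ to $x$. This is a partial order on $Q$,
because degrees increase along paths. In the dual chain complex, with dual basis $(x^*)$, the boundary $\partial x^*$ is a
combination of vectors $y^*$ with $y\prec x$.

We start from a single vertex $o$ and treat the elements $x\in Q$ in order of increasing degree. At step $x$ we add a family
$\cY_x$ of simplices. For a down-set $J$ of elements already treated, put $\cX^J:=\{o\}\cup\bigcup_{y\in J}\cY_y$.
We abbreviate this to $\cX^{\prec x}$ and $\cX^{\preceq x}$ for the obvious down-sets. We maintain the following properties.
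\begin{itemize}
\item[(a)] The complex $\cX^{\preceq x}$ is the simplicial mapping cone of a simplicial map from a triangulated
$(\deg x-1)$-sphere to $\cX^{\prec x}$.
\item[(b)] There is a rational chain $\Phi(x^*)$ of $(\cX^{\preceq x},o)$ with $\partial\Phi(x^*)=\Phi(\partial x^*)$ which generates
$H_*(\cX^{\preceq x},\cX^{\prec x};\QQ)$.
\end{itemize}

Let $x$ have degree $n$. By (a) for the earlier steps, $|\cX^{\prec x}|$ has the homotopy type of a CW complex with one vertex
and all other cells of dimension $\ge n_0$. By (b), $\Phi(\partial x^*)$ is an $(n-1)$-cycle in it. Since
$2\le n-1\le2n_0-2$, some positive integer multiple $l$ of its class is represented by a map from the $(n-1)$-sphere.
After subdividing the sphere we may take this map simplicial. Attach its simplicial mapping cone, and let $\cY_x$ be the
family of new simplices. This gives (a).

The relative homology in (b) is then $\QQ$, in degree $n$. It is generated by a chain $z$ with
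$\partial z=l\,\Phi(\partial x^*)+\partial w$, where $w$ is a chain of $\cX^{\prec x}$. Setting $\Phi(x^*):=(z-w)/l$ gives (b).

Put $\cX:=\cX^Q$ and $\mu(o):=*$, and let $\mu$ on $\cY_x$ be the label of $x$. The faces of a simplex in $\cY_x$ lie in
$\cX^{\preceq x}$, so $\mu$ preserves the face order. The transpose of $\Phi$ is a filtered map from $C(\mu)$ to the shifted complex $C'$.
On the part with a given label, filter both sides by the order in which the elements of $Q$ were treated. By (b) and the five lemma,
the transpose is a filtered quasi-isomorphism. This proves (i).

If the simplices of a flag $\sigma_0\subset\dots\subset\sigma_k$ lie in $\cY_{x_0},\dots,\cY_{x_k}$, then
$x_0\preceq\dots\preceq x_k$. So some path passes through all the $x_i$, and (ii) follows from Proposition~\ref{prop:alg}.

To obtain (iii), we add disjoint components to $\cX$. For each $p\in P$ add an edge $ab$ with $\mu(a)=*$ and
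$\mu(b)=\mu(ab)=p$. For each adjacent pair $q<p$ add a triangle $abc$ with
\[
  \mu(a)=*,\qquad\mu(b)=\mu(ab)=q,\qquad\mu(c)=\mu(ac)=\mu(bc)=\mu(abc)=p .
\]
In each new component the part with a given label in $P$ is acyclic, so (i) is preserved. The labels in $P$ on a new flag
are contained in a single element or an adjacent pair, so (ii) is preserved as well.
\end{proof}

\end{document}
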